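\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\w}{\mathsf w}

\begin{document}

\title[Bilinear spherical maximal functions with fractal dilations]{Sharp $L^p$-estimates for bilinear spherical maximal functions with fractal sets of dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
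The aim of this paper is to find the range of $L^{p_1}\times L^{p_2}\to L^p$ estimates for the bilinear spherical maximal function whose radii lie in a set of Minkowski dimension $\beta$. For $d\geq4$ we determine, up to its boundary, the largest range valid for all such sets. For $d\geq3$ we determine, up to its boundary, the range of every regular set, for instance the middle-third Cantor set. When $p_1=p_2$, the critical exponent is given by $\frac1p=2-\frac{(d+1)\beta}{d(d+\beta)}$. The proof combines a covering argument with a sharp entropy inequality for sums of points on the paraboloid.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The theorem of Stein \cite{St} and Bourgain \cite{Bou} asserts that the supremum of the spherical means over all radii is bounded on $L^p(\R^d)$ exactly when $p>\frac d{d-1}$. The range grows if the radii are restricted to a thin set, and Seeger, Wainger and Wright \cite{SWW} expressed the critical exponent through the Minkowski dimension of that set. The bilinear spherical maximal function was introduced in \cite{GGIPS}, and its range is known in two extreme cases. Jeong and Lee \cite{JL} treated the set of all radii, while Borges and Foster \cite{BF} and Cho, Lee and Shuin \cite{CLS} treated lacunary radii. Sets of intermediate dimension were studied by Borges, Foster and Ou \cite{BFO} and by Choudhary, Shen and Shrivastava \cite{CSS}; see also the survey \cite{Bor}. To our knowledge, the sharp range was not known for any set of dimension strictly between $0$ and $1$.

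We find the best range that the dimension can guarantee. Our starting point is the method used by Bhojak, Choudhary, Shrivastava and Shuin \cite{BCSS} for bilinear averages with a fractal set of \emph{centers}. At frequency $2^j$ they cover the parameter set at scale $2^{-j}$, as in \cite{CDK}, and so replace the supremum by a sum. They then recombine the dyadic scales by a Calder\'on--Zygmund argument from \cite{CZ}. We apply this scheme to a fractal set of \emph{radii}. To make it sharp, we run the covering argument on the convolution of the two functions, lifted to a paraboloid. This leads to a problem about sumsets, which we solve using entropy and decoupling. The extremal examples are built from arithmetic progressions and lattices.

\subsection*{Organization of the paper}
\begin{itemize}
\item Section \ref{Sec:known} recalls earlier results, and Section \ref{Sec:main} states ours.
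\item Section \ref{Sec:proof} derives the positive result from two lemmas. These are proved in Sections \ref{Sec:cover} and \ref{Sec:entropy}.
\item Section \ref{Sec:nec} contains the examples.
\end{itemize}

\section{Spherical maximal functions with restricted dilations}\label{Sec:known}
Let $E\subset(0,\infty)$ be nonempty and put $E_k=2^{-k}E\cap[1,2]$. Let $N(F,\delta)$ be the least number of intervals of length $\delta$ that cover $F$. We write $X\lesssim Y$ if $X\leq CY$, and $X\lessapprox Y$ if $X\leq C_\epsilon\delta^{-\epsilon}Y$ for every $\epsilon>0$.

\begin{defn}
The \emph{dimension} of $E$ is
\[\beta=\limsup_{\delta\to0}\frac{\log\sup_kN(E_k,\delta)}{\log(1/\delta)}.\]
We call $E$ \emph{regular} if $N(E_k\cap J,\delta)\lessapprox(|J|/\delta)^\beta$, uniformly in $k$ and in intervals $J$ with $|J|\geq\delta$.
\end{defn}
For $E\subset[1,2]$, the number $\beta$ is the upper Minkowski dimension, and regularity means that it equals the quasi-Assouad dimension. If $F\subset[1,2]$ is Ahlfors regular, then $F$ and $\bigcup_k2^kF$ are regular.

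Let $A_t$ be the mean over the sphere of radius $t$ in $\R^d$. The linear result is the following.
\begin{theorem}[\cite{SWW}]
Let $d\geq2$. The operator $\sup_{t\in E}|A_tf|$ is bounded on $L^p(\R^d)$ if $p>1+\frac\beta{d-1}$, and unbounded if $p<1+\frac\beta{d-1}$.
\end{theorem}

For $f,g\in C_c(\R^d)$ define
\[\A_t(f,g)(x)=\int_{\mathbb S^{2d-1}}f(x-ty)g(x-tz)\,d\sigma(y,z),\qquad \M_E(f,g)=\sup_{t\in E}|\A_t(f,g)|.\]
We are concerned with the inequality
\begin{equation}\label{main}
\|\M_E(f,g)\|_p\lesssim\|f\|_{p_1}\|g\|_{p_2},\qquad 1<p_1,p_2\leq\infty,\quad \frac1p=\frac1{p_1}+\frac1{p_2}.
\end{equation}
\begin{theorem}[\cite{JL}]\label{JL}
Let $d\geq2$ and $E=(0,\infty)$. Then \eqref{main} holds if and only if $\frac1p<2-\frac1d$.
\end{theorem}
For $E=2^\Z$, the inequality \eqref{main} holds without further restriction \cite{BF,CLS}. Endpoint obstructions in this case were found recently in \cite{LLWW,Ve}.

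For $0<\beta<1$, sufficient conditions appear in \cite{BFO,CSS}. As far as we know, the earlier ranges do not go beyond
\begin{equation}\label{old}
\frac1p<2-\frac{\beta}{d-1+\beta}.
\end{equation}
This threshold arises from interpolating the covering bound $2^{j\beta}$ on $L^1\times L^1$ with the bound $2^{-j(d-1)}$ on $L^2\times L^2$. In the other direction, testing on a small ball gives $\frac1p\leq\frac{2d-1}{d-1+\beta}$, which is no restriction when $\beta\leq\frac12$. We shall see that neither condition is sharp.

\section{Main results}\label{Sec:main}
Throughout the paper we write
\[a=1-\frac1{p_1},\qquad b=1-\frac1{p_2},\qquad\gamma=1-\beta,\]
and
\[\Gamma(a,b)=\max\Big\{a+\frac b2,\ \frac a2+b,\ \frac{d(a+b)}{d+1}\Big\},\qquad
\Delta(a,b)=d(a+b)-\gamma\,\Gamma(a,b)-\beta.\]
In the coordinates $(\frac1{p_1},\frac1{p_2})$, the region $\Delta\geq0$ is the convex hull of $O=(0,0)$, $A=(1,0)$, $B=(0,1)$, the points
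\[P_1=\Big(1,\frac{d-1}{d-1+\beta}\Big),\qquad
P_2=\Big(1-\frac{2\beta}{d(d+\beta)},\,1-\frac{(d-1)\beta}{d(d+\beta)}\Big),\]
and their reflections $P_1',P_2'$ in the diagonal.

\begin{theorem}\label{upper}
Let $E\subset(0,\infty)$ have dimension $\beta$, and let $\Delta(a,b)>0$. Then \eqref{main} holds in each of the following cases.
\begin{enumerate}[(i)]
\item $d\geq4$.
\item $d=3$, and either $\beta\leq\frac23$ or $E$ is regular.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{lower}
Let $d\geq3$, let $E$ have dimension $\beta$, and suppose that \eqref{main} holds.
\begin{enumerate}[(i)]
\item We have $d(a+b)-\gamma\max\{a,b\}\geq\beta$.
\item If $E$ is regular, then $\Delta(a,b)\geq0$.
\end{enumerate}
\end{theorem}

\begin{cor}
Let $d\geq3$, let $E$ be regular and let $p_1=p_2$. Then \eqref{main} holds if $\frac1p<2-\frac{(d+1)\beta}{d(d+\beta)}$ and fails if $\frac1p>2-\frac{(d+1)\beta}{d(d+\beta)}$.
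\end{cor}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.8,font=\small]
\fill[gray] (1,.4)--(.87,.7)--(.7,.87)--(.4,1)--cycle;
\fill[lightgray] (0,0)--(1,0)--(1,.4)--(.4,1)--(0,1)--cycle;
\draw[->] (0,0)node[left]{$O$}--(1.15,0)node[right]{$1/p_1$};
\draw[->] (0,0)--(0,1.15)node[left]{$1/p_2$};
\draw[densely dotted] (1,0)node[below]{$A$}--(1,1)--(0,1)node[left]{$B$};
\draw (1,.4)node[right]{$P_1$}--(.87,.7)node[right]{$P_2$}--(.7,.87)node[above]{$P_2'$}--(.4,1)node[above]{$P_1'$};
\end{tikzpicture}
\caption{The region $\Delta>0$, not to scale. The light part is \eqref{old}. For $d=3$ we have $P_2=P_2'$.}
\end{figure}

\begin{rem}
Since $\Gamma(a,b)<a+b$ for $a,b>0$, our range is strictly larger than \eqref{old} for all $0<\beta<1$. Theorem \ref{lower}(i) shows that the vertices $P_1,P_1'$ cannot be improved for any set of dimension $\beta$. In particular, for $d\geq3$, \eqref{main} holds for all $p_1,p_2>1$ if and only if $\beta=0$.
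\end{rem}
\begin{rem}
We do not treat the boundary $\Delta=0$, the dimensions $d\leq2$, or sufficiency for irregular sets with $d=3$ and $\beta>\frac23$. Nor do we claim that $\Delta\geq0$ is necessary for each individual irregular set.
\end{rem}

\section{Proof of Theorem \ref{upper}: The maximal operator $\M_E$}\label{Sec:proof}
By Theorem \ref{JL} we may assume that $\beta<1$ and $p<1$. Fix $\varphi\in C_c^\infty(-\frac12,\frac12)$ with integral $1$ and vanishing moments of orders $1,\dots,d-1$. Put
\[\psi=\varphi-\tfrac12\varphi(\cdot/2),\qquad\psi_0=\varphi,\qquad\psi_j=2^j\psi(2^j\cdot)\quad(j\geq1).\]
For $k\in\Z$ and $t\in[1,2]$ define
\begin{gather*}
\A^j_{k,t}(f,g)(x)=\iint f(x-2^ky)g(x-2^kz)\,\psi_j(|y|^2+|z|^2-t^2)\,dy\,dz,\\
\mathcal N_J=\sup_k\sup_{t\in E_k}\Big|\sum_{j=0}^J\A^j_{k,t}\Big|,\qquad
\M^j_k=\sup_{t\in E_k}|\A^j_{0,t}|.
\end{gather*}
We have $\sum_{j\leq J}\psi_j=2^J\varphi(2^J\cdot)$. Polar coordinates therefore give $\M_E(f,g)\lesssim\liminf_J\mathcal N_J(f,g)$ for $f,g\in C_c$, and it suffices to bound $\mathcal N_J$ uniformly in $J$. Each marginal of $\sigma$ on $\R^d$ has the bounded density $c(1-|y|^2)_+^{(d-2)/2}$, by the slicing formula of \cite{JL}. Hence
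\begin{equation}\label{slice}
\mathcal N_J(f,g)\lesssim\min\{\|f\|_\infty M_{HL}g,\ \|g\|_\infty M_{HL}f\},
\end{equation}
where $M_{HL}$ is the Hardy--Littlewood maximal operator.

The main estimate concerns a single scale. Let
\[\delta=2^{-j},\qquad Q_0=[0,1]^d,\qquad Q_*=[-3,4]^d,\qquad\kappa=\max\Big\{\frac14,\frac\beta{d-1+\beta}\Big\}\leq\frac13.\]
On $Q_0$, the function $\M^j_k(f,g)$ depends only on the restrictions of $f$ and $g$ to $Q_*$.

\begin{prop}\label{single}
Let $d$ and $E$ be as in Theorem \ref{upper}, and let $a+b\leq\kappa$. Then, uniformly in $k$,
\[\|\M^j_k(f,g)\|_{L^1(Q_0)}\lessapprox\delta^{\Delta(a,b)}\|f\|_{p_1}\|g\|_{p_2}.\]
\end{prop}

\subsection{From one scale to all scales}
We first deduce Theorem \ref{upper}, following \cite{CZ,BCSS}. Let $a,b>0$, $a+b<1$ and $\Delta(a,b)>0$. The increasing affine function $\tau\mapsto\Delta(\tau a,\tau b)$ vanishes at some $\tau_0\in[0,1)$. As $\Gamma(a,b)<a+b$ and $\gamma>0$, we have $\tau_0(a+b)<\kappa$. Apply Proposition \ref{single} at $(\tau a,\tau b)$, with $\tau$ slightly larger than $\tau_0$, and use H\"older's inequality on $Q_*$. For some $\eta>0$ we get
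\[\|\M^j_k(f,g)\|_{L^p(Q_0)}\lesssim2^{-\eta j}\|f\|_{L^{p_1}(Q_*)}\|g\|_{L^{p_2}(Q_*)}.\]
Suppose that $f$ or $g$ has mean zero on every dyadic cube of side $2^{-m}\leq1$. The kernel has gradient $O(2^{2j})$, so the same bound then holds with $2^{2j-m}$ in place of $2^{-\eta j}$. We sum the $p$-th powers over the integer translates of $Q_0$ by H\"older's inequality, as in \cite{IPS}, and then sum in $j$. For some $\eta'>0$ this gives
\begin{equation}\label{cancel}
\sum_{j\geq0}\|\M_k^j(f,g)\|_p^p\lesssim2^{-\eta'm}\|f\|_{p_1}^p\|g\|_{p_2}^p.
\end{equation}

Now let $\|f_1\|_{p_1}=\|f_2\|_{p_2}=1$ and $\alpha>0$. The Calder\'on--Zygmund cubes of $|f_i|^{p_i}$ at height $\alpha^p$ have total measure $O(\alpha^{-p})$. They give $f_i=g_i+h_i$ with
\[\|g_i\|_\infty\lesssim\alpha^{p/p_i},\qquad h_i=\sum_lh_{i,l},\qquad\sum_l\|h_{i,l}\|_{p_i}^{p_i}\lesssim1.\]
Here $h_{i,l}$ is supported on the selected cubes of side $2^l$ and has mean zero on each of them. By \eqref{slice}, the set where $\mathcal N_J(g_1,f_2)+\mathcal N_J(h_1,g_2)>\alpha$ has measure $O(\alpha^{-p})$.

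Let $\mathcal U$ be the union of the tenfold dilates of the selected cubes. Outside $\mathcal U$, only the terms with $l\leq k$ contribute to $\A^j_{k,t}(h_1,h_2)$. By \eqref{cancel}, scaling, and H\"older's inequality in $k$,
\[\int_{\R^d\setminus\mathcal U}\mathcal N_J(h_1,h_2)^p\lesssim\sum_{m_1,m_2\geq0}2^{-\eta'\max\{m_1,m_2\}}\sum_k\|h_{1,k-m_1}\|_{p_1}^p\|h_{2,k-m_2}\|_{p_2}^p\lesssim1.\]
Thus $\mathcal N_J$ maps $L^{p_1}\times L^{p_2}$ to $L^{p,\infty}$, uniformly in $J$. The set of pairs $(a,b)$ under consideration is open, so the multilinear Marcinkiewicz theorem \cite[\S7.2]{Gr} gives the strong type bound. \qed

\subsection{Two lemmas}
It remains to prove Proposition \ref{single}, which is trivial for $j=0$. Let $j\geq1$. For $y,z\in\R^d$ and $w=(u,v)\in\R^d\times\R$, put
\[\w(y,z)=(y+z,\ |y|^2+|z|^2),\qquad\phi_w(x)=2|x|^2-2x\cdot u+v.\]
Then $|x-y|^2+|x-z|^2=\phi_{\w(y,z)}(x)$. Let $D=\{t^2:t\in E_k\}$. For a finite measure $\nu$ on a fixed bounded subset of $\R^{d+1}$, define
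\[R\nu(x,s)=\int\psi_j(\phi_w(x)-s)\,d\nu(w),\qquad R^*\nu(x)=\sup_{s\in D}|R\nu(x,s)|.\]
If $\nu$ is the image of $f(y)g(z)\,dy\,dz$ under $\w$, then $\M_k^j(f,g)=R^*\nu$.

An \emph{$r$-cube} is a half-open dyadic cube of side $r$. For a nonempty bounded set $S\subset\R^{d+1}$, let $\K(S)\geq1$ be the least number with the following property: for $\delta\leq r\leq1$, each $r$-cube contains at most $\K(S)(r/\delta)^\gamma$ of the $\delta$-cubes that meet $S$. This is the non-concentration constant of Katz and Tao \cite{KT}.

A positive measure is \emph{$M$-uniform} if, for each of the scales
\begin{equation}\label{scales}
r=2^{-\lfloor lj/M\rfloor},\qquad l=0,\dots,M,
\end{equation}
the nonzero masses of the $r$-cubes are within a factor $2$ of one another.

The first lemma gives a gain when $\K$ is large.
\begin{lemma}\label{cover}
Let $d$ and $E$ be as in Theorem \ref{upper}. Let $\nu$ be $M$-uniform, and let $S$ be the union of the $\delta$-cubes of positive mass. Then
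\[\|R^*\nu\|_{L^1(Q_0)}\lessapprox\delta^{-\beta-1/M}\K(S)^{-\kappa}\|\nu\|.\]
\end{lemma}

The second lemma will show that a set with small $\K$ carries little mass. We write $H$ for Shannon entropy and $I$ for mutual information. All logarithms are to base $2$.
\begin{lemma}\label{entropy}
Let $d\geq3$, $a,b\geq0$ and $\epsilon>0$. Let $Y,Z$ be random variables in $\delta\Z^d\cap Q_*$, not necessarily independent, with $\w(Y,Z)\in S$. Then
\[aH(Y)+bH(Z)\leq\gamma\,\Gamma(a,b)j+(a+b)\big(\log\K(S)+3I(Y;Z)+\epsilon j+C_{\epsilon,d}\big).\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{single}]
We may take $f,g\geq0$ supported in $Q_*$, with $\|f\|_{p_1}=\|g\|_{p_2}=1$. Let $\nu$ be the image measure defined above. The $\delta$-cubes of mass at most $\delta^{2d+2}$ contribute $O(\delta^d)$ to $R^*\nu$, and we discard them.

Sort the remaining $\delta$-cubes by the dyadic size of their mass. Split each resulting measure by the dyadic size of the mass it gives to the cubes at the next coarser scale in \eqref{scales}, and continue in this way. Each step produces $O(j)$ classes and preserves uniformity at the finer scales. We obtain $O_M(j^{M+1})$ uniform pieces $\nu|_S$.

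Fix one piece. Choose a random pair with density $f(y)g(z)\mathbf 1_S(\w(y,z))/\nu(S)$, and round its coordinates down to get $Y,Z\in\delta\Z^d$. Let $f_y$ and $g_y$ be the integrals of $f$ and $g$ over the $\delta$-cube with corner $y$. Then $\nu(S)\,\PP(Y=y,Z=z)\leq f_yg_z$, so
\[\log\nu(S)\leq H(Y,Z)+\EE\log f_Y+\EE\log g_Z.\]
By the inequalities of Jensen and H\"older,
\[H(Y)+p_1\EE\log f_Y\leq\log\sum_yf_y^{p_1}\leq-d(p_1-1)j,\]
and similarly for $g$. (For this duality between norms and entropy, see \cite{CC}.) Consequently
\[\log\nu(S)\leq aH(Y)+bH(Z)-I(Y;Z)-d(a+b)j.\]
The point $\w(Y,Z)$ lies in an $O(\delta)$-neighbourhood of $S$, whose constant $\K$ is $O(\K(S))$. Since $3(a+b)\leq1$, Lemma \ref{entropy} gives
\[\nu(S)\lessapprox\delta^{d(a+b)-\gamma\Gamma(a,b)}\K(S)^{a+b}.\]
Since $a+b\leq\kappa$, Lemma \ref{cover} now gives $\|R^*(\nu|_S)\|_{L^1(Q_0)}\lessapprox\delta^{\Delta(a,b)-1/M}$. We sum over the pieces and take $M$ large.
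\end{proof}

\section{Proof of Lemma \ref{cover}: The covering argument}\label{Sec:cover}
In this section $\psi$ may be the $d$-th derivative of any function in $C_c^\infty(-1,1)$. This class contains our original $\psi$ and is closed under differentiation. The letter $q$ denotes $\delta$-cubes in $\R^{d+1}$.

Let $D^*$ be the union of the dyadic intervals of length $\delta$ that meet $D$, so that $|D^*|\lessapprox\delta^\gamma$. The fundamental theorem of calculus on each interval gives
\begin{equation}\label{sob}
(R^*\nu(x))^\rho\lesssim\delta^{-1}\int_{D^*}\big(|R\nu(x,s)|^\rho+|\delta\partial_sR\nu(x,s)|^\rho\big)\,ds,\qquad\rho\geq1.
\end{equation}
The operator $\delta\partial_sR$ has the same form as $R$.

We begin with a standard bound for spherical shells; compare \cite{KW}.
\begin{lemma}\label{shell}
Let $d\geq3$ and $\Sigma_w=\{x:|\phi_w(x)|\leq\delta\}$. For $w,w'$ in a bounded set,
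\[|\Sigma_w\cap\Sigma_{w'}|\lesssim\frac{\delta^2}{\delta+|w-w'|}.\]
\end{lemma}
\begin{proof}
Each hyperplane section of $\Sigma_w$ is congruent to a set $\{x'\in\R^{d-1}:|2|x'|^2-c|\leq\delta\}$ with $c\leq C$. As $d-1\geq2$, it has measure $O(\delta)$. This settles the case $|w-w'|\lesssim\delta$. On the intersection we have $|x|\lesssim1$ and $|v-v'-2x\cdot(u-u')|\leq2\delta$. If $|w-w'|\gg\delta$ and the intersection is nonempty, it follows that $|u-u'|\gtrsim|w-w'|$. Thus the intersection lies in a slab of width $O(\delta/|w-w'|)$.
\end{proof}

We next use local smoothing, in the way Wolff \cite{Wo} used it for unions of spheres. The cone decoupling theorem \cite{BD} implies, as in \cite{Wo}, the sharp local smoothing estimate for the wave equation for exponents at least $\frac{2(d+1)}{d-1}$. We need the following form of it. If $d\geq3$ and $L_l$, $l\geq0$, are the inhomogeneous Littlewood--Paley projections, then
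\begin{equation}\label{LS}
\|\partial_t^NA_tL_lh\|_{L^4(\R^d\times[1/2,3])}\lesssim_{N,\epsilon}2^{l(N-d/4+\epsilon)}\|h\|_4,\qquad N\geq0.
\end{equation}

\begin{lemma}\label{L43}
For $d\geq3$ and $1\leq s\leq5$,
\[\|R\nu(\cdot,s)\|_{L^{4/3}(Q_0)}\lessapprox\delta^{-1/4}\Big(\sum_q\nu(q)^{4/3}\Big)^{3/4}.\]
\end{lemma}
\begin{proof}
For $h$ supported in $Q_0$, put $Th(w)=\int h(x)\psi_j(\phi_w(x)-s)\,dx$. By duality we must show that $\sum_q\sup_q|Th|^4\lessapprox\delta^{-1}\|h\|_4^4$. The functions $\delta^{|\alpha|}\partial^\alpha Th$ have the same form as $Th$, with $\psi$ differentiated and $h$ multiplied by a monomial. By the Sobolev embedding on each $q$, it suffices to prove that $\int|Th|^4\lessapprox\delta^d\|h\|_4^4$ on bounded sets. We have
\[Th(u,v)=h*\chi_r(u/2),\qquad \chi_r(x)=\psi_j(2|x|^2-2r),\qquad r=\frac{s-v}2+\frac{|u|^2}4.\]
So the required estimate is
\begin{equation}\label{kr}
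\int_{|r|\lesssim1}\|h*\chi_r\|_4^4\,dr\lessapprox\delta^d\|h\|_4^4.
\end{equation}

First let $1\leq r\leq4$ and $\delta\leq\frac14$. Then $h*\chi_r=c\int\psi_j(2t^2-2r)t^{d-1}A_th\,dt$. We estimate the contribution of $L_lh$ by \eqref{LS} and Young's inequality in the variable $t^2$. When $2^l\delta<1$, we first integrate by parts $d$ times. The resulting $L^4$ norm is at most a constant times
\[\min\{1,(2^l\delta)^d\}\,2^{-l(d/4-\epsilon)}\|h\|_4.\]
Summing in $l$ proves \eqref{kr} on $[1,4]$.

For $\varrho^2\leq r\leq4\varrho^2$, with $2\delta^{1/2}\leq\varrho\lesssim1$ dyadic, we dilate by $\varrho$. The constant becomes
\[\varrho^{4(d-2)+2}(\delta/\varrho^2)^d=\varrho^{2d-6}\delta^d\lesssim\delta^d.\]
Finally, $\chi_r=0$ for $r<-\delta$, and $\|\chi_r\|_1\lesssim\delta^{d/2-1}$ for $|r|\lesssim\delta$. This range contributes $O(\delta^{2d-3})=O(\delta^d)$.
\end{proof}

The next lemma is needed only when $d=3$ and $\beta>\frac23$.
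\begin{lemma}\label{L2}
Let $d\geq3$ and let $E$ be regular. Let $\nu\geq0$ be carried by $S$, with $\nu(q)\leq\mu$ for all $q$. Then
\[\|R\nu\|_{L^2(Q_0\times D^*)}^2\lessapprox\delta^{\gamma-1}\K(S)^{\frac{2\gamma}{1+\gamma}}\mu\|\nu\|.\]
\end{lemma}
\begin{proof}
Let $\omega$ be any complex measure. Apply Plancherel's theorem in $s$, with dual variable $\tau$, and substitute $\xi=-2\tau x$. Since $\widehat\psi$ vanishes to order $d$ at the origin,
\begin{equation}\label{planch}
\|R\omega\|_{L^2(Q_0\times\R)}^2\lesssim\int_{|\xi|\lesssim|\tau|}\frac{|\widehat\psi(\delta\tau)|^2}{|\tau|^d}|\widehat\omega(\xi,\tau)|^2\,d\xi\,d\tau\lesssim\delta^{-1}\sum_q|\omega|(q)^2.
\end{equation}
In the last step we used that the integral of $|\widehat\omega|^2$ over any ball of radius $\delta^{-1}$ is $O(\delta^{-d-1}\sum_q|\omega|(q)^2)$.

Take a dyadic number $\Lambda\sim\K(S)^{1/(1+\gamma)}$, $\Lambda\geq1$. Write $\nu=\sum\nu_Q$ over the $\Lambda\delta$-cubes $Q$ and expand the square. By Lemma \ref{shell}, the pairs of non-adjacent cubes contribute at most a constant times
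\[|D^*|\iint_{|w-w'|\geq\Lambda\delta}\frac{d\nu(w)\,d\nu(w')}{|w-w'|}\lessapprox\delta^{\gamma-1}\K(S)\Lambda^{\gamma-1}\mu\|\nu\|,\]
which is acceptable. For the remaining pairs it suffices to prove that
\begin{equation}\label{near}
\|R\nu_Q\|^2_{L^2(Q_0\times D^*)}\lessapprox(\delta\Lambda^2)^\gamma\delta^{-1}\mu\|\nu_Q\|.
\end{equation}

If $\delta\Lambda^2\geq1$, this follows from \eqref{planch}. Otherwise let $w_0=(u_0,v_0)$ be the center of $Q$, and put $G(x,t)=R\nu_Q(x,t+\phi_{w_0}(x))$. The functions $\Lambda^{-|\alpha|}\partial_x^\alpha G$ have the same form as $G$, with $\psi$ differentiated and $\nu_Q$ multiplied by a bounded function. Let $P$ range over the $\Lambda^{-1}$-cubes in $Q_0$. By \eqref{planch} and the Sobolev embedding,
\begin{equation}\label{GP}
\sum_P|P|\int\sup_{x\in P}|G(x,t)|^2\,dt\lesssim\delta^{-1}\mu\|\nu_Q\|.
\end{equation}
Put $\varrho=\Lambda^{-1}+\operatorname{dist}(u_0/2,P)$. The function $\phi_{w_0}$ equals $2|x-u_0/2|^2$ plus a constant. It maps Lebesgue measure on $P$ to a measure of density $O(|P|\Lambda/\varrho)$ on an interval of length $O(\varrho/\Lambda)$. Since $\varrho/\Lambda\geq\delta$ and $E$ is regular,
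\[|\{x\in P:t+\phi_{w_0}(x)\in D^*\}|\lessapprox|P|(\delta\Lambda/\varrho)^\gamma\leq|P|(\delta\Lambda^2)^\gamma.\]
Together with \eqref{GP}, this proves \eqref{near}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cover}]
Let $n_r$ be the number of $r$-cubes meeting $S$. Put $X=n_\delta\delta^\gamma$ and $V=\min n_rr^\gamma$, where the minimum is over the scales \eqref{scales}. At these scales, uniformity shows that an $r$-cube contains $O(n_\delta/n_r)$ of the $\delta$-cubes of $S$. Consecutive scales have ratio at most $2\delta^{-1/M}$, so
\begin{equation}\label{KXV}
\K(S)\lesssim\delta^{-1/M}X/V.
\end{equation}

Suppose that $x\in Q_0$ and $R^*\nu(x)\neq0$. Then $\phi_w(x)$ is within $O(r)$ of $D$ for the center $w$ of some $r$-cube meeting $S$. Covering $D$ at scale $r$, we see that such $x$ lie in $O(n_rN(D,r))$ shells of measure $O(r)$. Hence they form a set of measure $\lessapprox V$.

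We have $\nu(q)\leq2\|\nu\|/n_\delta$. By \eqref{sob} and Lemma \ref{L43},
\[\|R^*\nu\|_{L^{4/3}(Q_0)}\lessapprox\delta^{-3\beta/4}(\delta n_\delta)^{-1/4}\|\nu\|=\delta^{-\beta}X^{-1/4}\|\nu\|.\]
H\"older's inequality gives $\|R^*\nu\|_{L^1(Q_0)}\lessapprox\delta^{-\beta}(V/X)^{1/4}\|\nu\|$. By \eqref{KXV}, this is the lemma when $\kappa=\frac14$.

If $\kappa>\frac14$, then $d=3$, $\beta>\frac23$ and $E$ is regular. Using Lemma \ref{L2} in the same way, we get
\[\|R^*\nu\|_{L^1(Q_0)}\lessapprox\delta^{-\beta}(V/X)^{1/2}\K(S)^{\frac\gamma{1+\gamma}}\|\nu\|.\]
We conclude by \eqref{KXV}, since $\frac12-\frac\gamma{1+\gamma}=\frac\beta{4-2\beta}\geq\frac\beta{2+\beta}=\kappa$.
\end{proof}

\section{Proof of Lemma \ref{entropy}: Sums of points on the paraboloid}\label{Sec:entropy}
We use a dichotomy in the spirit of Bourgain and Guth \cite{BG}. Concentration near hyperplanes allows decoupling in one dimension fewer, while its absence gives transversality. The two gains balance exactly at every intermediate width.

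Fix $\epsilon=1/M$, with $M$ a large integer. We write $\preceq$ for an inequality that holds up to an additive error $C\epsilon j+C_\epsilon$, where $C$ depends only on $d$. Let $[X]_i$ be the $2^{-i}$-cube containing $X$, and put
\begin{gather*}
W=[\w(Y,Z)]_j,\quad K=\log\K(S),\quad I=I(Y;Z),\quad m=\lfloor j/2\rfloor,\quad\theta=\frac2{d-1}\leq1,\\
y_i=H(Y\mid[Y]_i),\qquad z_i=H(Z\mid[Z]_i),\qquad h_i=\frac{2y_i+(d-1)z_i}{d+1}.
\end{gather*}
Observe that $W$ determines $Y+Z$.

Given $[Y]_i$ and $[Z]_i$, the variable $W$ takes $O(2^{K+\gamma(j-i)})$ values. On the other hand,
\begin{align*}
H(W\mid[Y]_i,[Z]_i)&\geq H(W,[Z]_i\mid[Y]_i)-H([Z]_i)\\
&\geq H(Z\mid Y)+I(W;Y\mid[Y]_i)-H([Z]_i).
\end{align*}
Therefore
\begin{equation}\label{basic}
z_i+I(W;Y\mid[Y]_i)\preceq K+I+\gamma(j-i),\qquad0\leq i\leq j.
\end{equation}
The same holds with $Y$ and $Z$ interchanged. In particular,
\begin{equation}\label{tails}
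\max\{y_i,z_i\}\preceq K+I+\gamma(j-i).
\end{equation}

\begin{defn}
Let $C_0=\operatorname{diam}Q_*$. A set $\Omega\subset Q_*\times Q_*$ is \emph{$k$-flat} if there are hyperplanes $\pi_y$ such that $\operatorname{dist}(z,\pi_y)\leq C_02^{-k}$ for all $(y,z)\in\Omega$, or if this holds with the two variables interchanged.
\end{defn}

\subsection{The flat case}
We recall the decoupling theorem of Bourgain and Demeter \cite{BD}, who also applied it to additive energies.
\begin{theorem}[\cite{BD}]\label{dec}
Let $Q$ range over the $\rho$-cubes in a bounded subset of $\R^n$. Suppose that $F_Q$ has Fourier support in
\[\{(\xi,\tau):\operatorname{dist}(\xi,Q)\leq C\rho,\ |\tau-|\xi|^2|\leq C\rho^2\}.\]
Then, for $q=\frac{2(n+2)}n$,
\[\Big\|\sum_QF_Q\Big\|_q^2\lesssim_\epsilon\rho^{-\epsilon}\sum_Q\|F_Q\|_q^2.\]
\end{theorem}

For $F\subset\delta\Z^d\cap Q_*$, let $N_i(F)$ be the largest number of its points in a $2^{-i}$-cube. Let $\mathcal E(F,G)$ be the number of quadruples $(y,z,y',z')\in(F\times G)^2$ with $[\w(y,z)]_j=[\w(y',z')]_j$.

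\begin{lemma}\label{energy}
Let $0\leq k\leq m$. Suppose that $F$ and $G$ each lie within $O(2^{-k})$ of some hyperplane. Put $D_F=N_k(F)^{\frac2{d(d-1)}}N_m(F)^{\frac2d}$, and define $D_G$ likewise. Then
\[\mathcal E(F,G)\lessapprox(\#F)^{2-\theta}\,\#G\;D_F^{\frac2{d+1}}D_G^{\frac{d-1}{d+1}}.\]
\end{lemma}
\begin{proof}
Choose $\eta$ with $\widehat\eta\in C_c^\infty(\R^{d+1})$ even, nonnegative, and at least $1$ on $B(0,d+2)$. Put
\[S_F(\xi,\tau)=\eta(\delta\xi,\delta\tau)\sum_{y\in F}e^{i(\xi\cdot y+\tau|y|^2)},\]
and take norms with respect to $\delta^{d+1}d\xi\,d\tau$. Then
\[\|S_F\|_\infty\lesssim\#F,\qquad\|S_F\|_2^2\lesssim\#F,\qquad\mathcal E(F,G)\lesssim\|S_FS_G\|_2^2.\]
Let $q=\frac{2(d+1)}{d-1}$ and $\tilde q=\frac{2(d+2)}d$. For $F'\subset F$, Theorem \ref{dec} with $n=d$ and $\rho=2^{-m}$ gives
\[\|S_{F'}\|_{\tilde q}^2\lessapprox\sum_Q\#(F'\cap Q)^{2-2/\tilde q}\leq\#F'\,N_m(F)^{1-2/\tilde q}.\]
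Note that $\frac{q-\tilde q}2=\frac2{d(d-1)}$. If $\#F'\lesssim N_k(F)$, we deduce that
\begin{equation}\label{piece}
\|S_{F'}\|_q^q\lessapprox(\#F')^{q-\tilde q/2}N_m(F)^{2/d}\lesssim(\#F')^{q/2}D_F.
\end{equation}

Rotate so that $F$ lies in $\{(y',y_d):|y_d-c|\lesssim2^{-k}\}$. On $F$ we have
\[|y|^2-2cy_d+c^2=|y'|^2+O(2^{-2k}),\]
and also $\delta\leq2^{-2k}$. After an affine change of frequencies, we freeze the variable dual to $y_d$ and apply Theorem \ref{dec} with $n=d-1$ and $\rho=2^{-k}$. We then integrate in the frozen variable, using Minkowski's inequality. Each piece has $O(N_k(F))$ points, so \eqref{piece} yields
\[\|S_F\|_q^q\lessapprox(\#F)^{q/2}D_F.\]
The same holds for $G$. Since $d+1\geq q$, we also have $\|S_F\|_{d+1}^{d+1}\lessapprox(\#F)^{d+1-q/2}D_F$. The lemma follows from $\|S_FS_G\|_2\leq\|S_F\|_{d+1}\|S_G\|_q$.
\end{proof}

\begin{lemma}\label{flat}
Suppose that $(Y,Z)$ takes values in a $k$-flat set, with $0\leq k\leq m$. Put $\Theta=\frac2{d(d-1)}h_k+\frac2dh_m$. Then
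\[\theta H(Y)+H(Z)\preceq H(W)+3I+\Theta.\]
\end{lemma}
\begin{proof}
\textbf{Fixed hyperplanes.} Suppose first that $Y$ and $Z$ each lie within $O(2^{-k})$ of a fixed hyperplane. We claim that
\begin{equation}\label{fixed}
2H(Y,Z)-H(W)\preceq(2-\theta)H(Y)+H(Z)+\Theta.
\end{equation}
For each value $y$ of $Y$, let $t_0,t_1,t_2$ be the integer parts of
\[-\log\PP(Y=y),\quad-\log\PP(Y=y\mid[Y]_k=[y]_k),\quad-\log\PP(Y=y\mid[Y]_m=[y]_m).\]
Their means are at most $H(Y)$, $y_k$ and $y_m$. A joint level set $F$ satisfies
\[\#F\leq2^{t_0+1},\qquad N_k(F)\leq2^{t_1+1},\qquad N_m(F)\leq2^{t_2+1}.\]
Do the same for $Z$, and let $T$ record the six integers. They are nonnegative and have mean $O(j)$, so $H(T)=O(\log(2+j))$.

Given $T$, the pair $(Y,Z)$ lies in a product $F\times G$ of level sets. Two copies of $(Y,Z)$, conditionally independent given $(W,T)$, form a quadruple counted by $\mathcal E(F,G)$. Thus
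\[2H(Y,Z\mid T)-H(W\mid T)\leq\EE\log\mathcal E(F,G),\]
and \eqref{fixed} follows from Lemma \ref{energy}.

\textbf{Variable hyperplanes.} Suppose that $Z$ lies near $\pi_Y$. Let $Y'$ be a copy of $Y$, conditionally independent of $Y$ given $Z$. Then $Z$ lies near $\pi_{Y'}$, and $I(Y';Y,Z)=I(Y';Z)=I$. Let $e$ be a unit normal to $\pi_{Y'}$, and put
\[U=\lfloor2^ke\cdot(Y+Z)\rfloor,\qquad t=H(U\mid Y').\]
The variable $U$ is a function of $(W,Y')$, and it takes $O(1)$ values given $(Y,Y')$. Hence
\begin{align*}
H(Y,Z\mid Y',U)&=H(Y,Z)-I-t,&H(W\mid Y',U)&\leq H(W)-t,\\
H(Y\mid Y',U)&\leq H(Y)-t+O(1),&H(Z\mid Y',U)&\leq H(Z)-I.
\end{align*}
Given $(Y',U)$, both $Y$ and $Z$ lie within $O(2^{-k})$ of fixed hyperplanes. We apply \eqref{fixed} to the conditional laws and average. Conditioning does not increase $\Theta$, and both coefficients $2-\theta$ and $1$ are at least $1$. We obtain
\[2H(Y,Z)-H(W)-2I-t\preceq(2-\theta)H(Y)+H(Z)-I-t+\Theta.\]
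If instead $Y$ lies near $\pi_Z$, we use a copy of $Z$. This interchanges the two reductions $t$ and $I$ of the marginal entropies, and leads to the same inequality. Substituting $H(Y,Z)=H(Y)+H(Z)-I$ finishes the proof.
\end{proof}

\subsection{The transverse case}
\begin{lemma}\label{broad}
Let $0\leq k\leq j$, and suppose that $\PP((Y,Z)\in\Omega)\leq\epsilon$ for every $k$-flat set $\Omega$. Then, for $0\leq i\leq j$,
\begin{equation}\label{hi}
h_i\preceq K+I+\frac\gamma{d+1}\big(d(j-i)+k\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $Z^1,\dots,Z^d$ be copies of $Z$, conditionally independent given $Y$. Put $\mathbf W=([\w(Y,Z^l)]_j)_{l=1}^d$. Subadditivity of entropy and conditional independence give
\begin{equation}\label{sub}
y_i-H(Y\mid\mathbf W)\leq I(\mathbf W;Y\mid[Y]_i)\leq d\,I(W;Y\mid[Y]_i).
\end{equation}

Let $\mathcal G$ be the event that each vector $Z^l-Y$ is at distance greater than $2^{-k}$ from the span of the others. By hypothesis,
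\[\EE\,\max_\pi\PP\big(\operatorname{dist}(Z,\pi)\leq2^{-k}\mid Y\big)\leq\epsilon,\]
where $\pi$ ranges over hyperplanes. Conditioning on $Y$ and all but one of the $Z^l$, we find that $\PP(\mathcal G^c)\leq d\epsilon$. On $\mathcal G$, the matrix $L$ with rows $Z^l-Y$ satisfies $\|L^{-1}\|\lesssim2^k$, because the lengths of the columns of $L^{-1}$ are the reciprocals of these distances.

Fix an outcome in $\mathcal G$. Every outcome with the same $\mathbf W$ has the form $(Y+x,Z^1-x,\dots,Z^d-x)$, where
\[(Z^l-Y)\cdot x=|x|^2+O(\delta),\qquad l=1,\dots,d.\]
Put $e=L^{-1}(1,\dots,1)$ and $e^*=e/|e|^2$. Then
\[\frac{|x|\,|x-e^*|}{|e^*|}=\big|x-|x|^2e\big|\lesssim2^{k-j}.\]
One of $|x|$ and $|x-e^*|$ is at least $|e^*|/2$, so the other is $O(2^{k-j})$. Thus, given $\mathbf W$ and $\mathcal G$, the cube $[Y]_{j-k}$ takes $O(1)$ values. The event $\mathcal G^c$ contributes $O(\epsilon j+1)$ to its conditional entropy. By \eqref{tails},
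\[H(Y\mid\mathbf W)\preceq y_{j-k}\preceq K+I+\gamma k.\]

Combining this with \eqref{basic} and \eqref{sub}, we get
\[dz_i+y_i\preceq(d+1)(K+I)+\gamma\big(d(j-i)+k\big).\]
By symmetry the same bound holds for $dy_i+z_i$. The combination of these two bounds with weights $\frac{d-2}{d-1}$ and $\frac1{d-1}$ is \eqref{hi}.
\end{proof}

\subsection{Conclusion of the proof}
The function $\Gamma$ is linear on each cone between consecutive rays through
\[(0,1),\qquad(\theta,1),\qquad(1,\theta),\qquad(1,0).\]
For the first and last ray, Lemma \ref{entropy} is \eqref{tails} with $i=0$. Since $\Gamma(\theta,1)=\frac d{d-1}$, by symmetry it remains to show that
\begin{equation}\label{goal}
\theta H(Y)+H(Z)\preceq\frac d{d-1}\gamma j+(1+\theta)(K+3I).
\end{equation}

Put $k_l=\lfloor lm/M\rfloor$ for $0\leq l\leq M$. Call a set $\Omega$ of pairs \emph{stable} if, for some $l$, it is $k_l$-flat and either $l=M$ or every $k_{l+1}$-flat subset has probability at most $\epsilon\,\PP(\Omega)$. Every set is $0$-flat. Passing to flatter subsets at most $M$ times, we see that every set of positive probability contains a stable set of relative probability at least $\epsilon^M$.

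By repeated removal, we partition the values of $(Y,Z)$ into $O_\epsilon(1)$ stable sets and a remainder of probability at most $\epsilon$. Conditioning on this partition changes $H(Y)$, $H(Z)$ and $I$ by $O_\epsilon(1)$, and it preserves the hypothesis $\w(Y,Z)\in S$. The remainder contributes $O(\epsilon j)$. So it suffices to prove \eqref{goal} for the law conditioned on one stable set.

Let $k=k_l$ for this set. Then \eqref{hi} holds for $i=k$ and for $i=m$. Indeed, if $l<M$, this follows from Lemma \ref{broad} applied with $k_{l+1}\leq k+\epsilon j+1$. If $l=M$, then $k=m$ and it follows from \eqref{tails}. Since $\frac2{d(d-1)}+\frac2d=\theta$, we obtain
\begin{align*}
\Theta&\preceq\theta(K+I)+\frac\gamma{d+1}\Big[\frac{2\big(dj-(d-1)k\big)}{d(d-1)}+\frac2d\Big(\frac{dj}2+k\Big)\Big]\\
&=\theta(K+I)+\frac{\gamma j}{d-1}.
\end{align*}
Note that $k$ has cancelled. Now Lemma \ref{flat} and the bound $H(W)\preceq K+\gamma j$ give \eqref{goal}. As $\epsilon$ is arbitrary, this proves Lemma \ref{entropy}, and with it Theorem \ref{upper}. \qed

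\section{Proof of Theorem \ref{lower}: Necessary conditions}\label{Sec:nec}
Assume \eqref{main}. By scaling, it holds for every $\M_{E_k}$ with the same constant. There is a sequence $\delta\to0$, with integers $k=k(\delta)$, such that $\{t^2:t\in E_k\}$ contains a $\delta$-separated set $T$ of cardinality $\delta^{-\beta+o(1)}$. We work along this sequence.

\begin{lemma}\label{test}
Let $F,G\subset[0,1]^d$ be $\delta$-separated, and let $S\subset\R^{d+1}$ be finite. Suppose that
\begin{enumerate}[(a)]
\item $\#S\gtrapprox\delta^{-\gamma}$,
\item each point of $S$ is within $O(\delta)$ of $\w(y,z)$ for $\gtrsim\delta^\gamma\#F\#G$ pairs $(y,z)\in F\times G$,
\item each ball of radius $r\geq\delta$ contains $\lessapprox r/\delta$ points of $S\times T$.
\end{enumerate}
Then $(\delta^d\#F)^a(\delta^d\#G)^b\lessapprox\delta^\beta$.
\end{lemma}
\begin{proof}
We average over a dilation, as in the energy proof of Marstrand's projection theorem. Fix a small constant $c>0$. For $\lambda\in[c,2c]$ and $\zeta=(u,v,s)\in S\times T$, put
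\[\Sigma^\lambda_\zeta=\Sigma_{(\lambda u,\,\lambda^2v-s)}.\]
As $s\geq1$, these shells have radius $\sim1$ and measure $\sim\delta$. By Lemma \ref{shell},
\[\int_c^{2c}|\Sigma^\lambda_\zeta\cap\Sigma^\lambda_{\zeta'}|\,d\lambda
\lesssim\int_c^{2c}\frac{\delta^2\,d\lambda}{\delta+|u-u'|+|\lambda^2(v-v')-(s-s')|}
\lessapprox\frac{\delta^2}{\delta+|\zeta-\zeta'|}.\]
By (c), the sum of these integrals over $\zeta,\zeta'$ is $\lessapprox\delta\,\#S\,\#T$. The Cauchy--Schwarz inequality and (a) now give a $\lambda$ such that
\[\Big|\bigcup_\zeta\Sigma_\zeta^\lambda\Big|\gtrapprox\delta\,\#S\,\#T\gtrapprox1.\]

Let $\chi\in C_c(\R^d)$ be nonnegative and equal to $1$ on a large fixed ball. Put
\[f=\sum_{y\in F}\chi\Big(\frac{\cdot-\lambda y}\delta\Big),\qquad g=\sum_{z\in G}\chi\Big(\frac{\cdot-\lambda z}\delta\Big).\]
Let $x\in\Sigma^\lambda_\zeta$. The sphere in $\R^{2d}$ with center $(x,x)$ and radius $\sqrt s$ passes within $O(\delta)$ of $(\lambda y,\lambda z)$ for every pair supplied by (b). Each such pair contributes $\gtrsim\delta^{2d-1}$ to $\A_{\sqrt s}(f,g)(x)$. Hence \eqref{main} implies
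\[\delta^{2d-1+\gamma}\#F\#G\lessapprox(\delta^d\#F)^{1-a}(\delta^d\#G)^{1-b},\]
which is the claim.
\end{proof}

\textbf{Proof of (i).} Let $n=\lfloor\delta^{-\gamma}\rfloor$, and take
\[F=\{0\},\qquad G=\{ie_1/n:0\leq i<n\},\qquad S=\w(F\times G).\]
Conditions (a) and (b) are clear. Condition (c) holds because $(1+rn)\min\{r/\delta,\#T\}\lessapprox r/\delta$. Lemma \ref{test} gives $d(a+b)-\gamma b\geq\beta$, and symmetry gives the same with $a$ and $b$ interchanged.

\medskip
\textbf{Proof of (ii).} Let $n=\lfloor\delta^{-\gamma/2}\rfloor$ and
\[L=\{i\delta^{1/2}/n:0\leq i<n\}.\]
Let $L'$ consist of the elements with $i\geq\lfloor n/2\rfloor$. Each element of $L'$ is a sum of two elements of $L$ in $\gtrsim n$ ways. Moreover, the squares of the elements of $L$ are at most $\delta$.

Suppose that $F_0,G_0\subset[0,1]^{d-1}$ are $\delta$-separated, and that $S_0\subset\R^{d-1}\times\R$ has the following properties.
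\begin{itemize}
\item $\#S_0\gtrapprox n$, and each ball of radius $r$ contains $O(1+rn)$ points of $S_0$.
\item Each point of $S_0$ equals $\w(y,z)$ for $\gtrsim\#F_0\#G_0/n$ pairs in $F_0\times G_0$.
\end{itemize}
Then the sets
\[F=F_0\times L,\qquad G=G_0\times L,\qquad S=\{(u',l,v):(u',v)\in S_0,\ l\in L'\}\]
satisfy (a) and (b). For $\delta\leq r\leq1$, the number of points of $S$ in a ball of radius $r$ is
\[\lesssim(1+rn)\min\{n,\,1+rn\delta^{-1/2}\}\lesssim(r/\delta)^\gamma,\]
as one checks separately for $r\leq\delta^{1/2}$ and $r\geq\delta^{1/2}$. Since $E$ is regular, (c) follows. We make two choices of $F_0,G_0,S_0$.

\emph{A progression.} Take $F_0=\{0\}$, $G_0=\{ie_1/n:0\leq i<n\}$ and $S_0=\w(F_0\times G_0)$. Then $\#F\sim\delta^{-\gamma/2}$ and $\#G\sim\delta^{-\gamma}$. Lemma \ref{test} and symmetry give
\begin{equation}\label{nec1}
d(a+b)-\gamma\max\Big\{\frac a2+b,\ a+\frac b2\Big\}\geq\beta.
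\end{equation}

\emph{A lattice.} Let $q=\lfloor n^{1/(d+1)}\rfloor$ and $F_0=G_0=q^{-1}\{0,\dots,q-1\}^{d-1}$. The $q^{2d-2}$ pairs are mapped by $\w$ into a bounded part of $q^{-1}\Z^{d-1}\times q^{-2}\Z$. This part has $O(q^{d+1})$ points, and a ball of radius $r\leq1$ contains
\[\lesssim(1+rq)^{d-1}(1+rq^2)\lesssim1+rn\]
of them. The value $\w(y,z)$ determines $y+z$ and $|y-z|^2$. Fixing all but two coordinates of $y-z$ and using the divisor bound for sums of two squares, we see that each value is taken $\lessapprox q^{d-3}$ times. It follows that $\gtrapprox q^{d+1}$ values are taken $\gtrsim q^{d-3}$ times, and we let $S_0$ be the set of these values.

Now $\#F=\#G=q^{d-1}n\sim\delta^{-\gamma d/(d+1)}$, so Lemma \ref{test} gives
\begin{equation}\label{nec2}
d(a+b)-\gamma\,\frac{d(a+b)}{d+1}\geq\beta.
\end{equation}
Together, \eqref{nec1} and \eqref{nec2} say that $\Delta(a,b)\geq0$. \qed

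\end{document}
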